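\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,mathrsfs,dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\scp}[2]{\langle #1, #2\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathscr B}
\newcommand{\fh}{\mathfrak h}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}

\title{A Normal Form in Mourre Theory and the Exact Regularity of Resolvent Boundary Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

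\begin{abstract}
Let $U\in\mathcal C^{r,q}(A)$ be unitary, where $r>1$ or $r=q=1$. We show that, locally on the Mourre set, $U$ is multiplication by $\zeta$ on a vector-valued $L^2$ space with an invertible operator weight of Besov class $\sB^{r-1}_{\infty,q}$. This representation turns the spaces $\cH_{s,p}$ of the conjugate operator into ordinary Besov spaces. We find all pairs $(s,p)$ with $s>0$ for which this holds, and we prove that every such weight occurs. It follows that $\sB^{r-1}_{\infty,q}$ is the exact regularity class of the resolvent boundary values. In particular, continuity improves to the class $\sB^0_{\infty,1}$ for $U\in\mathcal C^{1,1}(A)$. The results remain valid when the regularity assumption is replaced by conditions on the first commutator and on the far off-diagonal part of $U$. They also apply to self-adjoint operators, with or without a spectral gap.
\end{abstract}

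\section{Introduction}

Mourre's conjugate operator method \cite{mourre,abg} converts a positive commutator into information about the resolvent near the spectrum. Its model case is multiplication by $\zeta$ on $L^2(\T)$, with the generator of rotations as conjugate operator. There the weighted spaces are the usual Sobolev and Besov spaces, and the resolvent is a Cauchy integral. In this paper we show that the general case differs from the model only by an operator-valued weight, and we determine the weights that occur.

Let $U$ be unitary, let $A$ be self-adjoint, and put $B(z)=(1-zU^*)^{-1}$. Kruse \cite[Theorems~1.1 and~1.2]{kruse} proved the following two statements. If $U\in\mathcal C^{1,1}(A)$, then $B(z)$ has weak$^*$ continuous boundary values $B_\pm(\zeta)\in B(\cH_{1/2,1},\cH_{-1/2,\infty})$ on the Mourre set. If $U\in\mathcal C^{s+1/2,\infty}(A)$ with $s>1/2$, then $B_\pm$ is locally of Lipschitz--Zygmund class $\Lambda^{s-1/2}$ in $B(\cH_s,\cH_{-s})$.

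Our first result (Theorem~\ref{thm:BV}) contains both statements, with weaker hypotheses and stronger conclusions. It covers all classes $\mathcal C^{r,q}(A)\subset\mathcal C^{1,1}(A)$, and it yields regularity of any order without higher commutators. It is a consequence of our second result (Theorem~\ref{thm:NF}), a simultaneous normal form for $U$ and the Besov scale of $A$. The third result (Theorem~\ref{thm:Inverse}) is the converse: every weight allowed by the normal form comes from an operator of class $\mathcal C^{r,q}(A)$.

The proof starts from energy estimates in the spirit of \cite{gj,gerard}. We treat generalised eigenfunctions by flux and radiation arguments of the kind used by Agmon and H\"ormander \cite{ah} for differential operators. We then parametrise the eigenfunctions by initial data, as in Weyl--Titchmarsh theory. The main step identifies the weighted spaces by two inequalities, modelled on those of Bernstein and Jackson in approximation theory. For the converse, we solve an inverse problem in a discrete version of the Friedrichs model \cite{friedrichs}.

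For self-adjoint operators with a spectral gap, the two statements of \cite{kruse} go back to \cite[Theorem~7.4.1]{abg} and \cite{bg}. Lipschitz--Zygmund regularity between the Besov spaces of $A$ was studied in \cite{bgs}, and locally regular operators without a gap in \cite{sahbani}. Earlier results for unitary operators are in \cite{frt,abc}. These works bound the resolvent and its derivatives. To our knowledge, the normal form, its converse, and the resulting exact regularity class are new.

\subsection{Notation}

Hilbert spaces are complex and separable, and inner products are antilinear in the first argument. The operators $U$ and $A$ act on $\cH$, and $E$ is the spectral measure of $U$. We write $\mathbb D_+$ and $\mathbb D_-$ for the interior and exterior of the unit circle $\T$, and $m$ for normalised arc length. Throughout, $(r,q)$ is a fixed pair with
\[
r>1,\quad 1\le q\le\infty,\qquad\text{or}\qquad r=q=1.
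\]
\emph{The letters $L,N,R$ always range over $\{1,2,4,\dots\}$}, also in sums and sequences. The symbol $\eps_L$ denotes a sequence tending to zero. Like the constants $C$, it may change from line to line, and it is independent of vectors and spectral parameters. We fix an even function $\varphi\in C_0^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$.

\subsubsection{Besov Spaces Associated with $A$}

Let $P_L=\one(|A|\le L)$ and $P_L^\perp=1-P_L$. For $s>0$ and $p\in[1,\infty]$, the spaces $\cH_{s,p}$ and $\cH_{-s,p}$ of \cite{abg} have the equivalent norms
\[
\|f\|_{s,p}=\|f\|+\big\|(L^s\|P_L^\perp f\|)_L\big\|_{\ell^p},\qquad
\|\psi\|_{-s,p}=\big\|(L^{-s}\|P_L\psi\|)_L\big\|_{\ell^p}.
\]
If $p'$ is the conjugate exponent, then $|\scp{\psi}{f}|\le C\|\psi\|_{-s,p'}\|f\|_{s,p}$. We put $\cH_{\pm s}=\cH_{\pm s,2}$ and $\cK=\cH_{1/2,1}$. The dual of $\cK$ is $\cK^*=\cH_{-1/2,\infty}$.

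\subsubsection{Operator Regularity}

Let $\mathcal A[T]=[T,A]$. A bounded operator $T$ belongs to $C^k(A)$, respectively $C^k_{\mathrm u}(A)$, if $\tau\mapsto\e^{-\I\tau A}T\e^{\I\tau A}$ is strongly $C^k$, respectively $C^k$ in norm. For an integer $\ell>r$, the real interpolation space
\[
\mathcal C^{r,q}(A)=(C^\ell_{\mathrm u}(A),C^0_{\mathrm u}(A))_{1-r/\ell,q}
\]
is a Banach $*$-algebra contained in $C^1_{\mathrm u}(A)$; see \cite[Section~5.2]{abg}. If $U\in C^1(A)$, then $U^{\pm1}$ act boundedly on $D(A)$, $\cK$ and $\cK^*$, and $M=U^*AU-A$ is bounded and self-adjoint.

We work with a larger class. A unitary operator $U\in C^1(A)$ belongs to $\mathcal Q^{r,q}(A)$ if
\begin{align}\label{eq:Q1}
\lim_{L\to\infty}\|[M,(A/L+\I)^{-1}]\|=0
\end{align}
and if, for some $\kappa>1$, we have $(L^r\beta_L)_L\in\ell^q$, where
\begin{align}\label{eq:Q2}
\beta_L=\max_{\pm}\ \max_{T\in\{U,U^*\}}\|\one(\pm A>\kappa L)\,T\,\one(\pm A\le L)\|.
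\end{align}
We may and do take $\kappa$ to be a power of two. Every unitary operator in $\mathcal C^{r,q}(A)$ belongs to $\mathcal Q^{r,q}(A)$, by Lemma~\ref{lem:Inclusion}.

The inclusion is strict. On $\ell^2(\mathbb Z)$, let $Se_n=e_{n+1}$ and $Ae_n=ne_n$. Let $O$ rotate the plane spanned by $e_L$ and $e_{3L/2}$ through the angle $1/(L\log L)$, for each $L\ge4$, and put $U=OSO^*$. Then $M-1$ is compact and $\beta_L=0$ for $\kappa=4$, so $U$ belongs to all the classes $\mathcal Q^{r,q}(A)$. The entries $\scp{e_{3L/2}}{Ue_{L-1}}$ show that $U$ is not even in $\mathcal C^{1,1}(A)$.

\subsubsection{Besov Classes on the Circle}

Let $u=\sum_n\hat u(n)\zeta^n$ take values in a Banach space. Its dyadic blocks $\Delta_Nu$ are given by the Fourier multipliers $\varphi(n)$ for $N=1$ and $\varphi(n/N)-\varphi(2n/N)$ for $N\ge2$. We set
\[
\|u\|_{\sB^\alpha_{\rho,p}}=\big\|(N^\alpha\|\Delta_Nu\|_{L^\rho})_N\big\|_{\ell^p}.
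\]
Operator-valued functions are measured in the operator norm. A function on an open set is locally in one of these classes if its products with test functions are. For $\alpha>0$, the space $\sB^\alpha_{\infty,\infty}$ is the class $\Lambda^\alpha$ defined by finite differences. The space $\sB^0_{\infty,1}$ is a proper subspace of the continuous functions.

We use the following standard facts, whose Littlewood--Paley proofs \cite[Chapter~2]{bcd} apply to Banach-valued periodic functions. Multiplication by smooth functions and the Riesz projection are bounded on each $\sB^\alpha_{\rho,p}$. Moreover,
\begin{align}
\sB^s_{2,p}&\subset\sB^{s-1/2+1/\rho}_{\rho,p}\cap L^\infty,&& s>1/2,\ \rho\ge2,\label{eq:Embedding}\\
\|uv\|_{\sB^\alpha_{\rho,p}}&\le C\|u\|_\infty\|v\|_{\sB^\alpha_{\rho,p}}+C\|u\|_{\sB^\alpha_{\rho,p}}\|v\|_\infty,&&\alpha>0.\label{eq:Product}
\end{align}
By \eqref{eq:Product}, the spectral radius of $u$ in the algebra $\sB^\alpha_{\infty,p}$ is at most $\|u\|_\infty$. Hence uniformly positive operator-valued functions are invertible in this algebra. Finally, if $\Phi$ is holomorphic on $\mathbb D_+$ and $t_N=1-1/(2N)$, the blocks of its Taylor series satisfy
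\begin{align}\label{eq:Holomorphic}
\|\Delta_N\Phi\|_\infty\le C\sup_{|z|=t_N}\|\Phi(z)\|,\qquad
\|\Delta_N\Phi\|_\infty\le \frac CN\sup_{|z|=t_N}\|\Phi'(z)\|,
\end{align}
where the second inequality requires $N\ge2$.

\subsection{The Mourre Estimate}

Let $U\in C^1(A)$. The Mourre set $\mu^A(U)$ is the union of the open arcs $I$ such that $E(I)ME(I)\ge aE(I)$ for some $a>0$. For a compact set $K\subset\mu^A(U)$, put
\[
\Omega_K=\{t\zeta\mid\zeta\in K,\ 1/2\le t\le2\}.
\]
There are $a,b>0$ such that
\begin{align}\label{eq:Mourre}
\scp{f}{Mf}\ge a\|f\|^2-b\|(U-z)f\|^2,\qquad f\in\cH,\ z\in\Omega_K.
\end{align}
Indeed, a Mourre estimate on $I$ with constant $2a$ gives $M\ge a-CE(\T\setminus I)$ by Young's inequality. Also $E(\T\setminus I)\le C|U-z|^2$ when $z/|z|$ stays in a compact subset of $I$. A finite covering of $K$ gives \eqref{eq:Mourre}.

\subsection{Main Results}

\begin{thm}\label{thm:BV}
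Let $U\in\mathcal Q^{r,q}(A)$. The functions $\mathbb D_\pm\ni z\mapsto B(z)\in B(\cK,\cK^*)$ have weak$^*$ continuous extensions to $\mathbb D_\pm\cup\mu^A(U)$. For every $\eta\in C_0^\infty(\mu^A(U))$, their boundary values satisfy
\begin{align}\label{eq:BV1}
\|\eta\,\scp{g}{B_\pm f}\|_{\sB^{r-1}_{\infty,q}}\le C\|g\|_{r-1/2,q}\|f\|_{r-1/2,q}.
\end{align}
If $2\le\rho<\infty$ and $s=r-1/2-1/\rho>1/2$, then also
\begin{align}\label{eq:BV2}
\|\eta\,\scp{g}{B_\pm f}\|_{\sB^{r-1}_{\rho,q}}\le C\|g\|_{s,q}\|f\|_{s,q}.
\end{align}
\end{thm}

For $r=q=1$, estimate \eqref{eq:BV1} strengthens the continuity in \cite[Theorem~1.1]{kruse} to the class $\sB^0_{\infty,1}$, for the same vectors. For $r=s+1/2$ and $q=\infty$, it says that $B_\pm$ is locally $\Lambda^{s-1/2}$ in the norm of $B(\cH_{s,\infty},\cH_{-s,1})$. This contains \cite[Theorem~1.2]{kruse} and extends it to $\mathcal Q^{s+1/2,\infty}(A)$. For $\rho=2$, estimate \eqref{eq:BV2} loses no derivative between the vectors and the boundary values.

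We call a pair $(s,p)\in(0,\infty)\times[1,\infty]$ \emph{admissible} if
\[
s<r,\qquad\text{or}\qquad s=r>1\text{ and }p\ge q,\qquad\text{or}\qquad s=r=p=1.
\]

\begin{thm}\label{thm:NF}
Let $U\in\mathcal Q^{r,q}(A)$, and let $I\subset\T$ be open and connected, with $\overline I\subset\mu^A(U)$. There exist a Hilbert space $\fh$, a function $w:I\to B(\fh)$, and a bounded surjection $\cF:\cH\to L^2(I;\fh)$ with the following properties.
\begin{enumerate}
\item[(a)] The weight $w$ satisfies $C^{-1}\le w\le C$ and is locally of class $\sB^{r-1}_{\infty,q}$.
\item[(b)] We have $\cF U=\zeta\cF$, and $\scp{g}{E(I)f}=\int_I\scp{\cF g}{w\cF f}\diff m$ for all $f,g\in\cH$.
\item[(c)] For every admissible $(s,p)$ and every $\eta\in C_0^\infty(I)$,
\begin{align}\label{eq:NF}
C^{-1}\|\eta(U)f\|_{s,p}\le\|\eta\cF f\|_{\sB^s_{2,p}}\le C\|f\|_{s,p},\qquad f\in\cH.
\end{align}
\end{enumerate}
\end{thm}

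Thus $\|f\|_{s,p}$ and $\|\cF f\|_{\sB^s_{2,p}}$ are equivalent on vectors with spectral support in a fixed compact subset of $I$. If $I=\T$, then $\cF$ maps $\cH_{s,p}$ isomorphically onto $\sB^s_{2,p}$. For every pair that is not admissible, the theorem fails even within $\mathcal C^{r,q}(A)$; see Appendix~\ref{appx:Range}.

\begin{cor}\label{cor:Criterion}
Let $U\in\mathcal Q^{r,q}(A)$. The spectral multiplicity of $U$ is constant on each component of $\mu^A(U)$. For $1/2<s<r$, the functions $B_\pm$ are locally $\Lambda^{s-1/2}$ on $I$, with values in $B(\cH_s,\cH_{-s})$, if and only if $w$ is locally $\Lambda^{s-1/2}$.
\end{cor}

The next theorem shows that there is no further restriction on the weight.

\begin{thm}\label{thm:Inverse}
Let $\fh$ be a Hilbert space, and let $w:\T\to B(\fh)$ be of class $\sB^{r-1}_{\infty,q}$, with $w\ge c>0$. There exist a self-adjoint operator $A$ and a unitary operator $U\in\mathcal C^{r,q}(A)$, with $\mu^A(U)=\T$, for which the conclusions of Theorem~\ref{thm:NF} hold on $I=\T$ with this weight.
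\end{thm}

Take $\fh=\mathbb C$ and $f=\cF^{-1}1\in\cH_{r,q}$. Then $\scp{f}{(B_+-B_-)f}=w$ is an arbitrary strictly positive function in $\sB^{r-1}_{\infty,q}$. Hence the space on the left of \eqref{eq:BV1} cannot be replaced by any smaller vector space of functions.

\subsection{Self-Adjoint Operators}

A self-adjoint operator $H$ is of class $\mathcal C^{r,q}(A)$ if $(H+\I)^{-1}$ is. Its Mourre set $\mu^A(H)$ is defined as above, with $[H,\I A]$ in place of $M$. Following \cite{frt,kruse}, put $c(z)=(z-\I)/(z+\I)$ and $U=c(H)=1-2\I(H+\I)^{-1}$. Then
\[
[U,A]U^*=2(H+\I)^{-1}[H,\I A](H-\I)^{-1},\qquad
(H-z)^{-1}=\frac{2\I}{z^2+1}B(c(z))-\frac1{z-\I}.
\]
The first identity gives $c(\mu^A(H))=\mu^{-A}(U)\setminus\{1\}$. Our spaces and operator classes are the same for $A$ and $-A$, and local Besov classes are invariant under smooth changes of variable. We therefore obtain the following theorem.

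\begin{thm}
Let $H$ be self-adjoint with $c(H)\in\mathcal Q^{r,q}(A)$, for instance $H\in\mathcal C^{r,q}(A)$. Theorem~\ref{thm:BV} holds for $(H-z)^{-1}$ and its boundary values on $\mu^A(H)$. Theorem~\ref{thm:NF} holds on every bounded open interval $I$ with $\overline I\subset\mu^A(H)$, with $U$, $\zeta$, $\diff m$ replaced by $H$, $\lambda$, $\diff\lambda$.
\end{thm}

\section{Commutator Estimates}

For a function $\theta$ on $\mathbb R$, we write $\theta_L=\theta(A/L)$. The letter $T$ stands for $U$ or $U^*$.

\subsection{Off-Diagonal Decay}

\begin{lem}\label{lem:Inclusion}
Every unitary operator $U\in\mathcal C^{r,q}(A)$ belongs to $\mathcal Q^{r,q}(A)$.
\end{lem}

\begin{proof}
Since $U\in C^1_{\mathrm u}(A)$, we have $\|[M,\e^{\I\tau A}]\|\to0$ as $\tau\to0$. The formula $(A/L+\I)^{-1}=-\I\int_0^\infty\e^{-\tau}\e^{\I\tau A/L}\diff\tau$ gives \eqref{eq:Q1}.

Define $\varphi(\mathcal A/L)$ by the Fourier integral over the conjugation group. The operator $\varphi(\mathcal A/L)[T]$ vanishes between spectral subspaces of $A$ at distance at least $2L$. Thus, for $\kappa=4$,
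\[
\beta_L\le\max_T\|T-\varphi(\mathcal A/L)[T]\|.
\]
As a map into $B(\cH)$, the operator $1-\varphi(\mathcal A/L)$ has norm $O(1)$ on $C^0_{\mathrm u}(A)$ and $O(L^{-\ell})$ on $C^\ell_{\mathrm u}(A)$. The definition of the real interpolation space now gives $(L^r\beta_L)\in\ell^q$.
\end{proof}

From here to the end of Section~\ref{sec:Higher}, we assume that $U\in\mathcal Q^{r,q}(A)$. We replace $\beta_L$ by the majorant
\[
\nu_L=L^{-r-1}+\sup_N\beta_N\min\{1,(N/L)^{r+1}\}.
\]
It satisfies
\begin{gather}
2^{-r-1}\nu_L\le\nu_{2L}\le\nu_L,\qquad(L^r\nu_L)\in\ell^q,\qquad\sum_LL\nu_L<\infty,\label{eq:nu}\\
\|\one(\pm A>N)\,T\,\one(\pm A\le N/\kappa)\|\le C\nu_N.\label{eq:Jump}
\end{gather}

We say that $X\in B(\cH)$ is \emph{short-range beyond $L$} if $\|P_N^\perp X\|+\|XP_N^\perp\|\le C\nu_N$ for all $N\ge L$. The constant will always be independent of $L$. With $X^{(N)}=P_NXP_N-P_{N/2}XP_{N/2}$, we then have
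\begin{align}\label{eq:SR}
X=P_LXP_L+\sum_{N>L}X^{(N)},\qquad X^{(N)}=P_NX^{(N)}P_N,\qquad\|X^{(N)}\|\le C\nu_N.
\end{align}
The projection $P_N$ has norm $O(N^{1/2})$ from $\cK^*$ to $\cH$ and from $\cH$ to $\cK$. By \eqref{eq:nu}, the series therefore converges in $B(\cK^*,\cK)$.

Let $\theta$ be a bounded real Borel function that equals a constant $c_\pm$ for $\pm x>4$. If $N\ge4\kappa L$, then
\[
\one(\pm A>N)[T,\theta_L]=\one(\pm A>N)\,T(\theta_L-c_\pm).
\]
By \eqref{eq:Jump} and by taking adjoints, both $[T,\theta_L]$ and $U^*\theta_LU-\theta_L=[U^*,\theta_L]U$ are short-range beyond $4\kappa L$. In particular, the flux operator
\[
F=U^*\Pi U-\Pi,\qquad\Pi=\one(A>0),
\]
is short-range beyond $1$, and $P_RFP_R\to F$ in $B(\cK^*,\cK)$.

For $\psi\in\cK^*$, put $[\psi]_L=\sup_{N\ge L}N^{-1/2}\|P_N\psi\|$. Then
\[
[\psi]_L\le\|\psi\|_{\cK^*}\le L^{1/2}[\psi]_L,\qquad[\psi]_L\le L^{-1/2}\|\psi\|.
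\]
For real $\chi\in C_0^\infty((-4,4))$, we have $\|[T,\chi_L]\|\le C/L$, because $T\in C^1(A)$. Hence \eqref{eq:SR} gives
\begin{gather}
\|[T,\chi_L]\psi\|\le CL^{-1}\|P_{4\kappa L}\psi\|+C\sum_{N\ge L}\nu_N\|P_N\psi\|,\label{eq:Comm1}\\
\|[T,\chi_L]\psi\|_{\cK}+L^{1/2}\|[T,\chi_L]\psi\|\le C[\psi]_L.\label{eq:Comm2}
\end{gather}

\subsection{First-Order Expansion}

\begin{lem}\label{lem:Expansion}
Let $\chi\in C_0^\infty((-4,4))$ be real, with $\int\chi^2=1$. Put $\theta(x)=\int_{-\infty}^x\chi^2$ and $F_L=U^*\theta_LU-\theta_L$. For $\psi\in\cK^*$,
\begin{align}\label{eq:Expansion}
\big|\scp{\psi}{F_L\psi}-L^{-1}\scp{\chi_L\psi}{M\chi_L\psi}\big|\le\eps_L[\psi]_L^2.
\end{align}
If $K\subset\mu^A(U)$ is compact and $z\in\Omega_K$, then
\begin{align}\label{eq:Basic}
aL^{-1}\|\chi_L\psi\|^2\le\scp{\psi}{F_L\psi}+CL^{-1}\|\chi_L(U-z)\psi\|^2+\eps_L[\psi]_L^2.
\end{align}
\end{lem}

\begin{proof}
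By \eqref{eq:Q1} and the Stone--Weierstrass theorem, $\|[M,g(A/L)]\|\to0$ for every continuous $g$ vanishing at infinity. We claim that
\[
\big\|L\big(g((A+M)/L)-g(A/L)\big)-g'(A/L)M\big\|\to0
\]
for every bounded $C^1$ function $g$ with $\widehat{g'}\in L^1$. By Duhamel's formula, this norm is at most $C\|\widehat{g'}\|_{L^1}$, uniformly in $L$. The Fourier transforms of the functions $(x-\lambda)^{-2}$, $\lambda\notin\mathbb R$, span a dense subspace of $L^1$, because the Laplace transform is injective. So it suffices to take $g(x)=(x-\lambda)^{-1}$. In that case the first term equals $-((A+M)/L-\lambda)^{-1}M(A/L-\lambda)^{-1}$, and the claim follows from the first sentence of the proof.

We apply the claim to $g=\theta$ and use $U^*AU=A+M$. It shows that $X=F_L-L^{-1}\chi_LM\chi_L$ has norm at most $\eps_L/L$. Since $X$ is short-range beyond $4\kappa L$, formula \eqref{eq:SR} gives
\[
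|\scp\psi{X\psi}|\le\Big(\eps_L+C\sum_{N>L}N\nu_N\Big)[\psi]_L^2.
\]
This proves \eqref{eq:Expansion}. For \eqref{eq:Basic}, apply \eqref{eq:Mourre} to $\chi_L\psi$ and use \eqref{eq:Comm2}.
\end{proof}

We shall combine \eqref{eq:Basic} with the following identity. If $\Theta$ is a bounded real function of $A$ and $h=(U-z)\psi$, then
\begin{align}\label{eq:Identity}
\scp{\psi}{(U^*\Theta U-\Theta)\psi}=(|z|^2-1)\scp\psi{\Theta\psi}+2\Re\scp{z\psi}{\Theta h}+\scp h{\Theta h}.
\end{align}
It holds for $\psi\in\cH$. It also holds for $\psi\in\cK^*$ if the function has compact support.

\section{Construction of the Spectral Representation}

Let $K\subset\mu^A(U)$ be compact. We write $G(z)=(U-z)^{-1}$, so that
\begin{align}\label{eq:Adjoint}
B(z)=1+zG(z),\qquad G(z)^*=-\bar z^{-1}G(1/\bar z)U.
\end{align}
Since $U$ need not belong to $\mathcal C^{1,1}(A)$, we first derive the resolvent estimates that we need.

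\subsection{Basic Estimates}

\begin{prop}\label{prop:Resolvent}
Let $z\in\Omega_K\cap\mathbb D_\pm$, $h\in\cK$ and $\psi=G(z)h$. Then
\begin{align}\label{eq:Uniform}
\|\psi\|_{\cK^*}+\big|1-|z|\big|^{1/2}\|\psi\|\le C\|h\|_{\cK}
\end{align}
and
\begin{align}
\|\one(\pm A>L)\psi\|_{\cK^*}\le{}&\frac CL\|h\|_{\cK}+C\sum_{N\le L}\frac NL\|P_N^\perp h\|_{\cK}\nonumber\\
&+C\sum_R\min\{1,R/L\}\,\nu_RR^{1/2}\|P_R\psi\|.\label{eq:OneSided}
\end{align}
\end{prop}

\begin{proof}
We treat $|z|>1$. For $|z|<1$, one uses $\theta$ instead of $\theta-1$ and interchanges the two half-lines.

Choose $\chi>0$ on $[-1,1]$ in Lemma~\ref{lem:Expansion}, and take $\Theta=\theta_L-1\le0$ in \eqref{eq:Identity}. The first term on the right of \eqref{eq:Identity} is then nonpositive, so
\[
L^{-1}\|P_L\psi\|^2\le C\|\psi\|_{\cK^*}\|h\|_{\cK}+C\|h\|^2+\eps_L[\psi]_L^2.
\]
Take the supremum over $L\ge L_0$. For large $L_0$ the last term can be absorbed, and we get $\|\psi\|_{\cK^*}\le C\|h\|_{\cK}$. Identity \eqref{eq:Identity} with $\Theta=1$ gives the rest of \eqref{eq:Uniform}.

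Next, put $Q_L=\one(A<-L)$ and
\[
x_L=\|Q_L\psi\|_{\cK^*},\qquad y_L=\|P_L^\perp h\|_{\cK}+\sum_{R\ge L}\nu_RR^{1/2}\|P_R\psi\|.
\]
The vector $h'=(U-z)Q_L\psi$ satisfies $Q_{\kappa L}h'=Q_{\kappa L}h-X\psi$, where $X=Q_{\kappa L}U(1-Q_L)$. By \eqref{eq:Jump} and its adjoint, $\|X\|\le C\nu_L$ and $X$ is short-range beyond $\kappa L$. Hence $\|Q_{\kappa L}h'\|_{\cK}\le Cy_L$.

Now choose $\chi\in C_0^\infty((-4,-1))$, positive on $[-3,-3/2]$. For $N\ge\kappa L$, the operators $\chi_N$ and $\Theta=\theta_N-1$ are supported in $\{A<-\kappa L\}$. Applying \eqref{eq:Basic} and \eqref{eq:Identity} to $Q_L\psi$, we obtain
\[
N^{-1}\|\chi_N\psi\|^2\le Cx_Ly_L+Cy_L^2+\eps_Nx_L^2.
\]
The intervals $[-3N,-3N/2]$ with $N\ge\kappa L$ cover $(-\infty,-2\kappa L)$. It follows that
\[
x_{2\kappa L}\le(2\kappa)^{-1}x_L+Cy_L
\]
for large $L$. Iteration gives $Lx_L\le C\|\psi\|_{\cK^*}+C\sum_{N\le L}Ny_N$, which implies \eqref{eq:OneSided}.
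\end{proof}

By \eqref{eq:nu} and \eqref{eq:Uniform}, the right side of \eqref{eq:OneSided} tends to zero as $L\to\infty$, uniformly in $z$. The convergence is also uniform for $h$ in bounded subsets of $D(A)$, where $\|P_N^\perp h\|_{\cK}\le CN^{-1/2}$.

\subsection{Generalised Eigenfunctions}

Let $\cE_\zeta=\{\psi\in\cK^*\mid U\psi=\zeta\psi\}$. We say that $\psi\in\cK^*$ \emph{vanishes at $\pm\infty$} if $\|\one(\pm A>L)\psi\|_{\cK^*}\to0$.

\begin{lem}\label{lem:Eigen}
There exists $R$ such that, for $\zeta\in K$ and $\psi\in\cE_\zeta$,
\[
\|\psi\|_{\cK^*}^2\le C\scp\psi{F\psi},\qquad\|\psi\|_{\cK^*}\le C\|P_R\psi\|.
\]
If $\psi$ vanishes at $+\infty$ or at $-\infty$, then $\psi=0$.
\end{lem}

\begin{proof}
Identity \eqref{eq:Identity} with $\Theta=\theta_L-\Pi$ gives $\scp\psi{F_L\psi}=\scp\psi{F\psi}$, for every choice of $\chi$. The first estimate follows from \eqref{eq:Basic} by taking the supremum over $L\ge L_0$, as above. It implies the second because $P_RFP_R\to F$ in $B(\cK^*,\cK)$. If $\psi$ vanishes at $\pm\infty$, choose $\chi$ supported in $\pm(1,4)$. Then \eqref{eq:Expansion} gives $\scp\psi{F\psi}=0$.
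\end{proof}

\begin{cor}\label{cor:LAP}
The function $G(z)\in B(\cK,\cK^*)$ has weak$^*$ continuous extensions to $\mathbb D_\pm\cup\mu^A(U)$, with boundary values $G_\pm(\zeta)$. The operator
\[
\delta(\zeta)=B_+(\zeta)-B_-(\zeta)=\zeta(G_+(\zeta)-G_-(\zeta))
\]
maps $\cK$ into $\cE_\zeta$, and $\delta(\zeta)F\psi=\psi$ for $\psi\in\cE_\zeta$. For Borel sets $Z\subset K$ and $f,g\in\cK$,
\begin{align}\label{eq:Stone}
\scp g{E(Z)f}=\int_Z\scp g{\delta(\zeta)f}\diff m(\zeta).
\end{align}
\end{cor}

\begin{proof}
Let $h\in\cK$, and let $z\to\zeta\in\mu^A(U)$ within $\mathbb D_\pm$. Apply Proposition~\ref{prop:Resolvent} on a compact neighbourhood of $\zeta$. The vectors $G(z)h$ are bounded in $\cK^*$. Each weak$^*$ limit point solves $(U-\zeta)\psi=h$ and vanishes at $\pm\infty$. By Lemma~\ref{lem:Eigen}, there is at most one such solution. So the limit exists along every approach to $\zeta$, which gives the continuous extension. Clearly $(U-\zeta)\delta(\zeta)=0$.

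For $\psi\in\cE_\zeta$, put $h=(U-\zeta)\Pi\psi=-UF\psi\in\cK$. Uniqueness gives $G_-(\zeta)h=\Pi\psi$ and $G_+(\zeta)h=(\Pi-1)\psi$. Since $(G_+-G_-)U=\delta$, we get $\delta(\zeta)F\psi=\psi$. Finally, $B(t\zeta)-B(\zeta/t)$ is the Poisson integral of $E$ for $0<t<1$, which yields \eqref{eq:Stone}.
\end{proof}

We also need a right inverse of $U-\zeta$ for which distant sources have little effect near $A=0$. Put
\[
G_0(\zeta)=G_-(\zeta)\Pi+G_+(\zeta)(1-\Pi).
\]
These operators are bounded from $\cK$ to $\cK^*$, uniformly on $K$, and $(U-\zeta)G_0(\zeta)=1$.

\begin{lem}\label{lem:Volterra}
For each fixed $R$, and all $\zeta\in K$, $h\in\cK$ and $N$,
\[
\|P_RG_0(\zeta)h\|\le\eps_N\big(\|h\|_{\cK}+N^{1/2}\|h\|\big).
\]
\end{lem}

\begin{proof}
The operator $UP_R$ is bounded from $\cH$ to $D(A)$. By \eqref{eq:Adjoint} and \eqref{eq:OneSided}, the norm of $\one(\pm A>L)G(z)^*P_R$ in $B(\cH,\cK^*)$ tends to zero, uniformly for $z\in\Omega_K\cap\mathbb D_\mp$. Taking adjoints and boundary values gives $\|P_RG_0(\zeta)P_L^\perp h\|\le\eps_L\|h\|_{\cK}$. Also $\|P_RG_0(\zeta)P_Lh\|\le CL^{1/2}\|h\|$. Choose $L$ comparable to $N^{1/2}$.
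\end{proof}

\subsection{Frames}

A \emph{frame} over $K$ is a finite sum $J=\sum_nU^nP_RJ_n$, with $J_n\in B(\fh,\cH)$, such that $J^*:\cE_\zeta\to\fh$ is bijective for every $\zeta\in K$, with uniformly bounded inverse $\Psi(\zeta)$. Thus $J^*\psi$ serves as the initial value of the eigenfunction $\psi$. A frame is bounded from $\fh$ to $D(A)$. Repeated use of the inequality $\|P_{\kappa L}^\perp Tf\|\le\|P_L^\perp f\|+2\nu_L\|f\|$ shows that
\begin{align}\label{eq:FrameTail}
\|P_L^\perp J\|\le C\nu_L.
\end{align}

\begin{prop}\label{prop:Frame}
If $K$ is a closed arc or $K=\T$, there exists a frame over $K$.
\end{prop}

\begin{proof}
Take $R$ from Lemma~\ref{lem:Eigen}. The subspace $P_R\cE_\zeta\subset\cH$ is closed. We show that the orthogonal projection $\pi_\zeta$ onto it is norm continuous in $\zeta$.

Let $\psi\in\cE_{\zeta'}$, $|\zeta-\zeta'|\le1/N$ and $N\ge R$. By \eqref{eq:Comm2}, the vector
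\[
h=(U-\zeta)\varphi_N\psi=[U,\varphi_N]\psi+(\zeta'-\zeta)\varphi_N\psi
\]
satisfies $\|h\|_{\cK}+N^{1/2}\|h\|\le C\|\psi\|_{\cK^*}\le C\|P_R\psi\|$. Since $\varphi_N\psi-G_0(\zeta)h\in\cE_\zeta$, Lemma~\ref{lem:Volterra} gives $\|(1-\pi_\zeta)\pi_{\zeta'}\|\le\eps_N$. Interchanging $\zeta$ and $\zeta'$ proves continuity.

Nearby projections are conjugate by a unitary operator that depends continuously on them. Along an arc, we therefore obtain a norm continuous family of isometries $j(\zeta):\fh\to P_R\cH$ with ranges $P_R\cE_\zeta$. If $K=\T$, the two end values differ by a unitary operator on $\fh$. This mismatch can be removed because the unitary group is path connected in norm.

Choose a trigonometric polynomial $\tilde j(\zeta)=\sum_n\zeta^nP_RJ_n$ with $\|\tilde j-j\|\le1/2$ on $K$, and put $J=\sum_nU^nP_RJ_n$. For $\psi\in\cE_\zeta$, we have $J^*\psi=\tilde j(\zeta)^*P_R\psi$. On $P_R\cE_\zeta$, the map $\tilde j(\zeta)^*$ is within $1/2$ of the unitary map $j(\zeta)^*$. Hence $J$ is a frame.
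\end{proof}

From now on, $I$ is as in Theorem~\ref{thm:NF}, $K=\overline I$, and $J$ is any frame over $K$. Define $\Gamma(\zeta)\in B(\cK,\fh)$ and the weight of the frame by
\[
\scp x{\Gamma(\zeta)f}=\scp{\Psi(\zeta)x}f,\qquad w(\zeta)=J^*\delta(\zeta)J.
\]

\begin{prop}\label{prop:Representation}
The functions $\Gamma$ and $w$ are weakly continuous and bounded on $K$, and
\begin{align}\label{eq:InverseWeight}
w(\zeta)^{-1}=\Gamma(\zeta)F\Psi(\zeta),\qquad C^{-1}\le w(\zeta)\le C.
\end{align}
The map $f\mapsto\Gamma(\cdot)f$ extends to a bounded surjection $\cF:\cH\to L^2(I;\fh)$ that satisfies Theorem~\ref{thm:NF}(b).
\end{prop}

\begin{proof}
As $\zeta'\to\zeta$, every weak$^*$ limit point $\psi$ of $\Psi(\zeta')x$ belongs to $\cE_\zeta$ and satisfies $J^*\psi=x$. So $\Gamma$ is weakly continuous. The same holds for $w$ by Corollary~\ref{cor:LAP}.

We omit the argument $\zeta$. The definitions give $\Gamma U=\zeta\Gamma$, $\Gamma J=1$ and $\delta=\Psi J^*\delta$. In particular, $\delta J=\Psi w$. The form $\delta$ is symmetric, so $J^*\delta=w\Gamma$ and $\delta=\Psi w\Gamma$. Applying $J^*$ to $\delta F\Psi=\Psi$ gives $w\Gamma F\Psi=1$. By Lemma~\ref{lem:Eigen}, $C^{-1}\le\Gamma F\Psi\le C$. This proves \eqref{eq:InverseWeight}.

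Now \eqref{eq:Stone} gives (b) on the dense subspace $\cK$. Thus $\cF$ is bounded and has closed range. The range contains all trigonometric polynomials, because $\cF U^nJx=\zeta^nx$.
\end{proof}

Note that $\cF$ is an isomorphism on $E(I)\cH$, and that $\cF\eta(U)=\eta\cF$ for bounded Borel functions $\eta$.

\section{Higher-Order Estimates}\label{sec:Higher}

The admissibility condition enters through the following lemma.

\begin{lem}\label{lem:Matrix}
Let $(s,p)$ be admissible, and put $k_{L,N}=L^s\nu_LN^{1-s}$. The matrix $(k_{L,N}\one_{N_0\le N\le L})$ is bounded on $\ell^p$, and its norm tends to zero as $N_0\to\infty$. The same holds for its transpose on $\ell^{p'}$.
\end{lem}

\begin{proof}
Write $k_{L,N}=(L^r\nu_L)N^{1-r}(N/L)^{r-s}$. If $s<r$, the last factor is a summable convolution kernel, and the product of the first two tends to zero as $L\ge N\to\infty$. If $s=r>1$, H\"older's inequality bounds the norm by $\|(L^r\nu_L)\|_{\ell^p}\|(N^{1-r})_{N\ge N_0}\|_{\ell^{p'}}$. If $s=r=p=1$, the column sums are at most $\sum_{L\ge N_0}L\nu_L$.
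\end{proof}

\subsection{An Inequality of Bernstein Type}

\begin{lem}\label{lem:Tail}
Let $g_0=0$ and $g_{k+1}=Tg_k+f_k$ for $0\le k<N$. Assume that $\max_k\|g_k\|\le Y$, and that $\sum_k\|P_L^\perp f_k\|\le N\nu_LY$ for every $L$. Then
\[
\|P_L^\perp g_N\|\le Cd_LY,\qquad d_L=(N/L)^{r+1}+N\nu_L.
\]
\end{lem}

\begin{proof}
Put $x_L=\max_k\|P_L^\perp g_k\|$. We have
\[
(1-\varphi_{\kappa L})g_{k+1}=T(1-\varphi_{\kappa L})g_k+[T,\varphi_{\kappa L}]g_k+(1-\varphi_{\kappa L})f_k.
\]
The commutator has norm at most $C/L$, and $[T,\varphi_{\kappa L}]P_L=(1-\varphi_{\kappa L})TP_L$ has norm at most $2\nu_L$. Summing over $k$ gives
\[
x_{2\kappa L}\le C(N/L)x_L+3N\nu_LY.
\]
By \eqref{eq:nu}, $d_L\le(2\kappa)^{r+1}d_{2\kappa L}$. Hence, for a sufficiently large constant $C_1$,
\[
\frac{x_{2\kappa L}}{d_{2\kappa L}}\le\frac12\,\frac{x_L}{d_L}+CY,\qquad L\ge C_1N.
\]
For $L\le2\kappa C_1N$, the bound $x_L\le Y$ gives $x_L/d_L\le CY$. Induction finishes the proof.
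\end{proof}

For $\eta\in C_0^\infty(I)$, put $J_\eta=\eta(U)J$. For trigonometric polynomials $u$ with values in $\fh$, define
\[
\cS_\eta u=\sum_nU^nJ_\eta\hat u(n).
\]
This is the unique vector in $E(I)\cH$ with $\cF\cS_\eta u=\eta u$. In particular, $\cS_\eta$ extends to a bounded map from $L^2(\T;\fh)$ to $\cH$.

\begin{prop}\label{prop:Bernstein}
For admissible $(s,p)$, we have $\|\cS_\eta u\|_{s,p}\le C\|u\|_{\sB^s_{2,p}}$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:Tail}, with a single nonzero $f_k$, and \eqref{eq:FrameTail} give
\[
\|P_L^\perp U^nJ\|\le C(1+|n|)^{r+1}\nu_L,\qquad n\in\mathbb Z.
\]
Summing the Fourier series of $\eta$, we get $\|P_L^\perp J_\eta\|\le C\nu_L$.

Suppose that $u$ has frequencies in $[0,N)$. Apply Lemma~\ref{lem:Tail} with $T=U$ and $f_k=J_\eta\hat u(N-1-k)$, so that $g_N=\cS_\eta u$. Each $g_k$ is the image under $\cS_\eta$ of a shifted Fourier truncation of $u$. So we may take $Y=C\|u\|_{L^2}$. Negative frequencies are treated with $T=U^*$. For general $u$, it follows that
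\[
\|P_L^\perp\cS_\eta\Delta_Nu\|\le C\min\{1,(N/L)^{r+1}+N\nu_L\}\|\Delta_Nu\|_{L^2}.
\]
With $y_N=N^s\|\Delta_Nu\|_{L^2}$, we obtain
\[
L^s\|P_L^\perp\cS_\eta u\|\le C\sum_{N>L}(L/N)^sy_N+C\sum_{N\le L}\big((N/L)^{r+1-s}+k_{L,N}\big)y_N.
\]
Young's inequality and Lemma~\ref{lem:Matrix} give the claim.
\end{proof}

\subsection{Observability Estimates}

The reverse inequality follows by duality once we can control a vector $v$ by the sequence $J^*U^{-n}v$. We begin with a stationary estimate. In this subsection, the function $\chi$ of Lemma~\ref{lem:Expansion} is even, positive on $(-2,2)$, zero elsewhere, and nonincreasing on $[0,2]$. Then
\begin{align}\label{eq:chi}
\varphi\le C\chi,\qquad|\theta-\one_{(0,\infty)}|\le2\chi^2.
\end{align}

\begin{lem}\label{lem:Stationary}
There is a constant $C_0\ge1$ such that, for $\zeta\in K$, $\psi\in\cH$ and all $N$,
\begin{align}
\|\chi_N\psi\|\le{}&C_0N^{1/2}\|J^*\psi\|+C_0N\|\chi_N(U-\zeta)\psi\|\nonumber\\
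&+\eps_N\|P_{4\kappa N}\psi\|+CN\sum_{L\ge N}\nu_L\|P_L\psi\|.\label{eq:Stationary}
\end{align}
\end{lem}

\begin{proof}
Put $h=(U-\zeta)\psi$ and $Y=N^{1/2}\|\chi_Nh\|+N^{-1/2}\|\psi\|$. We first approximate $\psi$ by an eigenfunction. By \eqref{eq:Comm2} and \eqref{eq:chi}, the vector $h'=(U-\zeta)\varphi_N\psi$ satisfies $\|h'\|_{\cK}+N^{1/2}\|h'\|\le CY$. Write $\psi=\psi_0+\psi_1$, where
\[
\psi_0=\varphi_N\psi-G_0(\zeta)h'\in\cE_\zeta,\qquad\psi_1=(1-\varphi_N)\psi+G_0(\zeta)h'.
\]
Then $\|\psi_1\|_{\cK^*}\le CY$. By Lemma~\ref{lem:Volterra}, $\|P_R\psi_1\|\le\eps_NY$ for each fixed $R$. As $R\to\infty$, we have $FP_R^\perp\to0$ in $B(\cK^*,\cK)$ and $J^*P_R^\perp\to0$ in $B(\cK^*,\fh)$. Therefore
\[
\|F\psi_1\|_{\cK}+\|J^*\psi_1\|\le\eps_NY.
\]
Since $J$ is a frame, $\|\psi_0\|_{\cK^*}\le C\|J^*\psi\|+\eps_NY$. Expanding the flux, we conclude that
\[
\scp\psi{F\psi}\le C\|J^*\psi\|^2+\eps_NY^2.
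\]
Next, \eqref{eq:Identity} with $\Theta=\theta_N-\Pi$ and \eqref{eq:chi} give
\[
\scp\psi{(F_N-F)\psi}\le4\|\chi_N\psi\|\|\chi_Nh\|+2\|\chi_Nh\|^2.
\]
Insert the last two estimates into \eqref{eq:Basic} and use Young's inequality. The result is
\[
\|\chi_N\psi\|\le C_0N^{1/2}\|J^*\psi\|+C_0N\|\chi_N(U-\zeta)\psi\|+\eps_N\|\psi\|.
\]
Finally, apply this inequality to $P_{4\kappa N}\psi$. For $L\ge4\kappa N$, we have $\|\chi_NUP_L^\perp\|+\|J^*P_L^\perp\|\le C\nu_L$. A dyadic decomposition therefore gives
\[
\|\chi_NUP_{4\kappa N}^\perp\psi\|+\|J^*P_{4\kappa N}^\perp\psi\|\le C\sum_{L\ge N}\nu_L\|P_L\psi\|,
\]
and \eqref{eq:Stationary} follows.
\end{proof}

\begin{prop}\label{prop:Observability}
Let $K_0\subset I$ be compact, and let $(s,p)$ be admissible. Then
\[
\|v\|_{-s,p'}\le C\|w\cF v\|_{\sB^{-s}_{2,p'}},\qquad v\in E(K_0)\cH,
\]
where $w\cF v$ is extended by zero to $\T$.
\end{prop}

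\begin{proof}
By Proposition~\ref{prop:Representation}, the $n$th Fourier coefficient of $w\cF v$ is $J^*U^{-n}v$. Define
\begin{gather*}
a_N=\sup_{n\in\mathbb Z}\frac{\|P_NU^{-n}v\|}{(1+|n|/N)^{r+1}},\qquad
b_N^2=\sum_{n\in\mathbb Z}\frac{\|J^*U^{-n}v\|^2}{(1+|n|/N)^{2r+2}},\\
\sigma_N=N\sum_{L\ge N}\nu_La_L.
\end{gather*}
The sequence $a_N$ is nondecreasing and bounded by $\|v\|$.

In the first step, we estimate a time average. Define $t\in(0,1)$ by $t^{-1}-1=1/(2C_0N)$, and put
\[
\psi(\zeta)=\sum_nt^{|n|}\zeta^nU^{-n}v,\qquad
Z^2=\|\chi_N\psi\|_{L^2(\T)}^2=\sum_nt^{2|n|}\|\chi_NU^{-n}v\|^2.
\]
We have
\[
(U-\zeta)\psi(\zeta)=\sum_n(t^{|n+1|}-t^{|n|})\zeta^{n+1}U^{-n}v.
\]
Parseval's identity gives, for $L\ge N$,
\[
C_0N\|\chi_N(U-\zeta)\psi\|_{L^2}\le Z/2,\qquad\|J^*\psi\|_{L^2}\le Cb_N,\qquad\|P_L\psi\|_{L^2}\le CN^{1/2}a_L.
\]
For $\zeta\notin K$, choose $\eta\in C_0^\infty(I)$ equal to $1$ on $K_0$. Then $\psi(\zeta)=g(U)v$, where $g(\xi)=(1-t^2)\eta(\xi)|\xi-t\zeta|^{-2}$. The function $g$ and all its derivatives are $O(1/N)$, uniformly in $\zeta\notin K$. Its Fourier expansion gives $\|\chi_N\psi(\zeta)\|\le Ca_N/N$. We combine this with the $L^2(K)$ norm of \eqref{eq:Stationary} and absorb $Z/2$. This gives
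\begin{align}\label{eq:Average}
N^{-1/2}Z\le Cb_N+C\sigma_N+\eps_Na_{4\kappa N}.
\end{align}

In the second step, we remove the average. By \eqref{eq:Comm1}, for $0\le n\le N$,
\[
\big|\|\chi_NU^{-n-1}v\|-\|\chi_NU^{-n}v\|\big|\le\|[U^*,\chi_N]U^{-n}v\|\le CN^{-1}(a_{4\kappa N}+\sigma_N).
\]
Let $0<\gamma<1$. Some integer $n\in[0,\gamma N]$ satisfies $\|\chi_NU^{-n}v\|\le C(\gamma N)^{-1/2}Z$. Together with \eqref{eq:Average}, this yields
\[
\|P_Nv\|\le C_\gamma(b_N+\sigma_N)+(C\gamma+C_\gamma\eps_N)a_{4\kappa N},
\]
where $C$ does not depend on $\gamma$. If we replace $v$ by $U^{-n}v$, for any $n\in\mathbb Z$, the right side grows by a factor of at most $(1+|n|/N)^{r+1}$. Hence the same inequality holds with $a_N$ on the left.

In the third step, we sum over scales. The sequence $x_N=N^{-s}a_N$ belongs to $\ell^{p'}$ and satisfies
\[
x_N\le C_\gamma N^{-s}b_N+C_\gamma\sum_{L\ge N}k_{L,N}x_L+(4\kappa)^s(C\gamma+C_\gamma\eps_N)x_{4\kappa N}.
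\]
Take the $\ell^{p'}$ norm over $N\ge N_0$. Choose $\gamma$ small and then $N_0$ large. By Lemma~\ref{lem:Matrix}, the last two terms can be absorbed. Since $a_N$ is nondecreasing, we obtain $\|v\|_{-s,p'}\le C\|(N^{-s}b_N)\|_{\ell^{p'}}$. Finally,
\[
N^{-s}b_N\le C\sum_L\min\{(L/N)^s,(N/L)^{r+1-s}\}\,L^{-s}\|\Delta_L(w\cF v)\|_{L^2},
\]
and Young's inequality completes the proof.
\end{proof}

\begin{cor}\label{cor:Scale}
The map $\cF$ satisfies Theorem~\ref{thm:NF}(c).
\end{cor}

\begin{proof}
Choose $\tilde\eta\in C_0^\infty(I)$ with $\tilde\eta\eta=\eta$. Then $\eta(U)f=\cS_{\tilde\eta}(\eta\cF f)$, so Proposition~\ref{prop:Bernstein} gives the first inequality in \eqref{eq:NF}.

For a trigonometric polynomial $u$, let $v\in E(\operatorname{supp}\eta)\cH$ be the vector with $w\cF v=\bar\eta u$. Proposition~\ref{prop:Observability} gives
\[
\Big|\int\scp u{\eta\cF f}\diff m\Big|=|\scp vf|\le C\|u\|_{\sB^{-s}_{2,p'}}\|f\|_{s,p}.
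\]
On Fourier coefficients, $\sB^s_{2,p}$ is a weighted $\ell^p(\ell^2)$ space. The second inequality therefore follows by duality.
\end{proof}

\subsection{Regularity of the Weight}

\begin{prop}\label{prop:Weight}
The weight $w$ is locally of class $\sB^{r-1}_{\infty,q}$ on $I$.
\end{prop}

\begin{proof}
Let $\eta\in C_0^\infty(I)$, with $0\le\eta\le1$.

Suppose first that $r>1$, and choose $\alpha\in(r-1,r-1/2)$. Put $\Gamma_L(\zeta)=\eta(\zeta)\Gamma(\zeta)P_L\in B(\cH,\fh)$. Then $\|\Gamma_L\|_\infty\le CL^{1/2}$. By Corollary~\ref{cor:Scale} and \eqref{eq:Embedding},
\[
\|\Gamma_Lf\|_{\Lambda^\alpha}\le C\|P_Lf\|_{\alpha+1/2,\infty}\le CL^{\alpha+1/2}\|f\|.
\]
The weakly continuous function $\Gamma_Lf$ agrees everywhere with its continuous representative. Taking the supremum over $f$ in the finite differences, we get $\|\Gamma_L\|_{\Lambda^\alpha}\le CL^{\alpha+1/2}$ in operator norm.

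By \eqref{eq:SR} and \eqref{eq:InverseWeight}, with $F^{(1)}=P_1FP_1$,
\[
\eta^2w^{-1}=\sum_L\Gamma_LF^{(L)}\Gamma_L^*.
\]
The $L$th term has supremum norm at most $CL\nu_L$. By \eqref{eq:Product}, its $\Lambda^\alpha$ norm is at most $CL^{1+\alpha}\nu_L$. Hence
\[
N^{r-1}\|\Delta_N(\eta^2w^{-1})\|_\infty\le C\sum_LL^r\nu_L\min\{(N/L)^{r-1},(L/N)^{\alpha-r+1}\}.
\]
The right side belongs to $\ell^q$. So the uniformly positive function $\eta^2w^{-1}+1-\eta^2$ belongs to $\sB^{r-1}_{\infty,q}$, and so does its inverse. This inverse equals $w$ where $\eta=1$.

Now let $r=q=1$. The Taylor coefficients of $\Phi(z)=J_\eta^*B(z)J_\eta$ are the Fourier coefficients of $\eta^2w$ with nonnegative index. Since $w$ is self-adjoint, by \eqref{eq:Holomorphic} it suffices to prove that
\begin{align}\label{eq:Variation}
\sum_NN^{-1}\sup_{|z|=t_N}\|\Phi'(z)\|<\infty.
\end{align}
If $z/|z|\notin K$, then $\|\Phi'(z)\|\le C$. So let $z\in\Omega_K$ with $|z|=t_N$. For unit vectors $x,y\in\fh$, put
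\[
\psi_+=G(z)UJ_\eta x,\qquad\psi_-=G(1/\bar z)UJ_\eta y.
\]
From $B'(z)=G(z)^2U$ and \eqref{eq:Adjoint}, we get $|\scp y{\Phi'(z)x}|\le2|\scp{\psi_-}{\psi_+}|$.

The operator $UJ_\eta$ is bounded from $\fh$ to $D(A)$. Estimate \eqref{eq:Uniform} and the identity $AG(z)=G(z)A+G(z)[U,A]G(z)$ give
\[
\|P_L\psi_\pm\|\le C\min\{L,N\}^{1/2},\qquad\|A\psi_\pm\|\le CN^{3/2}.
\]
Thus the part of $\psi_\pm$ in $\{L<|A|\le2L\}$ has norm at most $C\min\{L^{1/2},N^{3/2}/L\}$. By \eqref{eq:OneSided}, its part in $\{L<\pm A\le2L\}$ has norm at most $CL^{1/2}x_L$, where
\[
x_L=L^{-1/2}+\sum_RR\nu_R\min\{1,R/L\}\min\{1,N/R\}^{1/2}.
\]
Splitting the inner product into these spectral pieces, we find
\begin{align*}
N^{-1}|\scp{\psi_-}{\psi_+}|&\le CN^{-1}+C\sum_Lx_L\min\{L/N,(N/L)^{1/2}\}\\
&\le CN^{-1/2}+C\sum_RR\nu_R\min\{R/N,N/R\}^{1/2}.
\end{align*}
In the last step we bounded $\min\{1,R/L\}$ by $(R/L)^{1/2}$ for $R\le N$, and by $1$ for $R>N$. Summing over $N$ proves \eqref{eq:Variation}.
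\end{proof}

\section{Perturbations of the Shift}\label{sec:Shift}

In this section, $\cH=\ell^2(\mathbb Z;\fh)\cong L^2(\T;\fh)$. We denote the right shift by $S$, multiplication by the index $n$ by $A$, and the inclusion of $\fh$ at the site $0$ by $J$. Consider
\begin{align}\label{eq:Model}
U=S\e^{-\I V},\qquad V=\sum_LV_L,\qquad V_L=V_L^*=P_{2L}V_LP_{2L},\qquad(L^r\|V_L\|)\in\ell^q.
\end{align}
Since $\|\mathcal A^j[V_L]\|\le(4L)^j\|V_L\|$, real interpolation gives $V\in\mathcal C^{r,q}(A)$. Hence $U\in\mathcal C^{r,q}(A)$. Moreover,
\[
M=1+\e^{\I V}A\e^{-\I V}-A\ge1-4\sum_LL\|V_L\|.
\]
So $\mu^A(U)=\T$ if $\sum_LL\|V_L\|\le1/8$.

\begin{prop}\label{prop:Small}
There exists $\varrho>0$ with the following property. Let $w\in\sB^{r-1}_{\infty,q}$ have self-adjoint values in $B(\fh)$, with $\hat w(0)=1$ and $\|w-1\|_{\sB^0_{\infty,1}}<\varrho$. Then there is an operator \eqref{eq:Model} with $\mu^A(U)=\T$ for which $J$ is a frame over $\T$ with weight $w$.
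\end{prop}

\begin{proof}
For $0<\lambda\le1$, we use the norms
\[
|c|_\lambda=\|c\|_{\ell^1}+\lambda\|(L^{r-1}c_L)\|_{\ell^q},\qquad
\|y\|_\lambda=\big|(\|\Delta_Ly\|_\infty)_L\big|_\lambda.
\]
All constants in this proof are independent of $\lambda$. Let $\mathcal Y$ be the real Banach space of self-adjoint $y\in\sB^{r-1}_{\infty,q}$ with $\hat y(0)=0$.

For $y\in\mathcal Y$, let $v_L$ be the angular primitive of $\Delta_Ly$ with mean zero. Bohr's inequality gives $\|v_L\|_\infty\le CL^{-1}\|\Delta_Ly\|_\infty$. We regard $v_L$ as a multiplication operator on $L^2(\T;\fh)$ and define $U$ by \eqref{eq:Model}, with $V_L=P_{2L}v_LP_{2L}$. If $\|y\|_\lambda$ is small, then $\mu^A(U)=\T$, and $U-S$ is small in $B(\cK^*,\cK)$.

We check that $J$ is then a frame. The problem $(S-\zeta)\psi=h$, $J^*\psi=x$, is a first-order recursion. Since $\cK\subset\ell^1$ and $\ell^\infty\subset\cK^*$, its unique solution satisfies $\|\psi\|_{\cK^*}\le C(\|x\|+\|h\|_{\cK})$. By the contraction principle, the problem $(S-\zeta)\psi=(S-U)\psi$, $J^*\psi=x$, has a unique solution in $\cK^*$, of norm at most $C\|x\|$.

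Next we compute the weight. Put $B_0(z)=(1-zS^*)^{-1}$. For small $|z|$,
\[
B(z)=B_0\sum_{j\ge0}\big((\e^{\I V}-1)(B_0-1)\big)^j.
\]
Expanding the exponentials gives
\begin{align}\label{eq:Series}
J^*B(z)J=1+\sum_{k\ge1}\Phi_k(y,\dots,y)(z).
\end{align}
Here $\Phi_k(y^1,\dots,y^k)$ is a sum of $2^{k-1}$ expressions of the form
\begin{align}\label{eq:Term}
J^*B_0V^1Z_1V^2\cdots Z_{k-1}V^k(B_0-1)J,\qquad Z_i\in\{1,B_0-1\},
\end{align}
with coefficients of modulus at most $1$, and $V^i$ is built from $y^i$. We claim that
\begin{align}\label{eq:Multilinear}
\|\Phi_k(y^1,\dots,y^k)\|_\lambda\le C^k\prod_i\|y^i\|_\lambda.
\end{align}

Each $Z\in\{1,B_0,B_0-1\}$ is a scalar matrix tensored with the identity of $\fh$. Hilbert--Schmidt estimates for the scalar matrix give
\[
\|P_{2L}ZP_{2N}\|\le C(LN)^{1/2},\qquad\|ZP_{2N}\|\le CN^{1/2}(1-|z|)^{-1/2}.
\]
Replace each $V^i$ in \eqref{eq:Term} by $V^i_{L_i}$, and put $L=\max_iL_i$. The result is a polynomial in $z$ of degree at most $4kL$. Use the second bound for the factor immediately to the right of one $V^i_{L_i}$ with $L_i=L$, and the first bound for the other factors. The norm of the polynomial is then at most
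\[
C^k(L(1-|z|))^{-1/2}\prod_i\|\Delta_{L_i}y^i\|_\infty.
\]
By \eqref{eq:Holomorphic}, it follows that
\[
\|\Delta_N\Phi_k\|_\infty\le C^k\sum_{L\ge N/(8k)}(N/L)^{1/2}c_L,\qquad
c_L=\sum_{\max_iL_i=L}\ \prod_i\|\Delta_{L_i}y^i\|_\infty.
\]
We have $c_L\le\sum_i\|\Delta_Ly^i\|_\infty\prod_{j\ne i}\|y^j\|_{\sB^0_{\infty,1}}$, so $|c|_\lambda\le k\prod_i\|y^i\|_\lambda$. The sum over $L$ defines an operator of norm at most $Ck^r$ with respect to $|\cdot|_\lambda$. This proves \eqref{eq:Multilinear}.

For small $y$, the series \eqref{eq:Series} therefore converges uniformly on the closed disc. Since $B_-=1-B_+^*$, the weight of $J$ is $1+\sum_k(\Phi_k+\Phi_k^*)$. All $\Phi_k$ vanish at $z=0$. In terms of the matrix entries of $V$,
\[
\Phi_1(y)(z)=\I\sum_{j\ge0,\,l\ge1}z^{j+l}V_{j,-l}=\sum_L\sum_{n\ge1}\I n\,\hat v_L(n)z^n=\sum_{n\ge1}\hat y(n)z^n.
\]
The projections $P_{2L}$ have no effect here, because $\hat v_L(j+l)\ne0$ forces $j,l<2L$. Thus the weight equals $1+y+\mathcal N(y)$, where $\mathcal N=\sum_{k\ge2}(\Phi_k+\Phi_k^*)$ takes values in $\mathcal Y$.

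By \eqref{eq:Multilinear}, there is $\varrho>0$, independent of $\lambda$, such that all of the above holds on the ball $\|y\|_\lambda\le2\varrho$ and $\mathcal N$ has Lipschitz constant at most $1/2$ there. Given $w$, choose $\lambda$ so small that $\|w-1\|_\lambda\le\varrho$. The map $y\mapsto w-1-\mathcal N(y)$ is a contraction of this ball. Its fixed point gives the required operator.
\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:NF}]
Choose a frame over $\overline I$ by Proposition~\ref{prop:Frame}. Proposition~\ref{prop:Representation} provides $\cF$ and $w$, the bounds in (a), and property (b). The regularity in (a) is Proposition~\ref{prop:Weight}, and (c) is Corollary~\ref{cor:Scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
The extensions exist by Corollary~\ref{cor:LAP}. By a partition of unity, we may assume that $\eta\in C_0^\infty(I)$, with $I$ as in Theorem~\ref{thm:NF}. Choose a real $\tilde\eta\in C_0^\infty(I)$ equal to $1$ near $\operatorname{supp}\eta$, and put
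\[
u=\scp{\tilde\eta\cF g}{(\tilde\eta w)\,\tilde\eta\cF f}.
\]
Then
\[
\scp g{B(z)f}=\int_\T\frac{u(\xi)}{1-z\bar\xi}\diff m(\xi)+\scp g{(1-\tilde\eta(U)^3)B(z)f}.
\]
The last term is holomorphic near $\operatorname{supp}\eta$, where it is bounded by $C\|g\|\|f\|$. The boundary values of the integral are $\sum_{n\ge0}\hat u(n)\zeta^n$ and $-\sum_{n<0}\hat u(n)\zeta^n$. Since the Riesz projection is bounded, it remains to estimate $u$.

Let $\rho\in[2,\infty]$ and $s=r-1/2-1/\rho>1/2$. By Theorem~\ref{thm:NF} and \eqref{eq:Embedding}, all three factors of $u$ belong to $\sB^{r-1}_{\rho,q}\cap L^\infty$. Hence \eqref{eq:Product} gives
\[
\|u\|_{\sB^{r-1}_{\rho,q}}\le C\|g\|_{s,q}\|f\|_{s,q}.
\]
This proves \eqref{eq:BV2}, and \eqref{eq:BV1} for $r>1$. If $r=q=1$, the outer factors belong to $\sB^{1/2}_{2,1}$ and the middle factor to $\sB^0_{\infty,1}$. In this case we apply Lemma~\ref{lem:Multiplier} twice.
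\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Criterion}]
The map $w^{1/2}\cF$ is unitary from $E(I)\cH$ onto $L^2(I;\fh)$. So the multiplicity on $I$ is $\dim\fh$. Each component of $\mu^A(U)$ is an increasing union of such sets $I$.

If $w$ is locally $\Lambda^{s-1/2}$, the preceding proof gives $\|u\|_{\Lambda^{s-1/2}}\le C\|g\|_{s,2}\|f\|_{s,2}$, and hence the regularity of $B_\pm$. The converse follows from $w=J^*(B_+-B_-)J$, since $J\in B(\fh,\cH_s)$ by \eqref{eq:FrameTail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Inverse}]
By Lemma~\ref{lem:Gauge}, there is a smooth function $g$ with invertible values such that $w'=g^*wg$ satisfies the assumptions of Proposition~\ref{prop:Small}. We obtain an operator $U\in\mathcal C^{r,q}(A)$ and a frame with weight $w'$. By Proposition~\ref{prop:Representation} and Corollary~\ref{cor:Scale}, the associated map $\cF'$ satisfies (b) and (c) with weight $w'$. Then $\cF=g\cF'$ satisfies them with weight $w$.
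\end{proof}

\appendix

\section{Two Properties of the Class $\sB^0_{\infty,1}$}

The product estimate \eqref{eq:Product} is not available at $\alpha=0$. We use the following two lemmas instead.

\begin{lem}\label{lem:Multiplier}
For any bounded bilinear or sesquilinear product of Banach-valued functions,
\[
\|uv\|_{\sB^0_{\infty,1}}\le C\|u\|_{\sB^{1/2}_{2,1}}\|v\|_{\sB^0_{\infty,1}}.
\]
\end{lem}

\begin{proof}
It suffices to bound the norm of $\Delta_Lu\,\Delta_Nv$ by $CL^{1/2}\|\Delta_Lu\|_{L^2}\|\Delta_Nv\|_\infty$. If $L/N\notin[1/4,4]$, the product has a bounded number of nonzero blocks, and we use $\|\Delta_Lu\|_\infty\le CL^{1/2}\|\Delta_Lu\|_{L^2}$. Otherwise, its $R$th block vanishes for $R>CL$ and is bounded by $CR^{1/2}\|\Delta_Lu\,\Delta_Nv\|_{L^2}$. Summing over $R$ gives the claim.
\end{proof}

\begin{lem}\label{lem:Gauge}
Let $w:\T\to B(\fh)$ belong to $\sB^0_{\infty,1}$, with $w\ge c>0$, and let $\varrho>0$. There is a smooth function $g$ with invertible values such that $g^*wg$ has mean $1$ and $\|g^*wg-1\|_{\sB^0_{\infty,1}}<\varrho$.
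\end{lem}

\begin{proof}
For large $L$, put $g=(\sum_{N\le L}\Delta_Nw)^{-1/2}$. The holomorphic functional calculus gives
\[
\|g\|_\infty\le C,\qquad\|g'\|_\infty\le CLc_L,\qquad c_L=\sum_{N\le L}\frac NL\|\Delta_Nw\|_\infty,
\]
and $\sum_Lc_L<\infty$. We have $gwg-1=\sum_{N>L}g(\Delta_Nw)g$.

Let $R/N\notin[1/4,4]$ and $D=\max\{R,N\}$. Applying the Fourier multiplier $\varphi(64n/D)$ to $g$ changes it by at most $C\|g'\|_\infty/D$. If we do this to both factors $g$, the $R$th block of $g(\Delta_Nw)g$ vanishes. Summing over $R$, we obtain, for $N>L$,
\begin{align*}
\|g(\Delta_Nw)g\|_{\sB^0_{\infty,1}}&\le C\Big(1+\frac{\log N}{N}\|g'\|_\infty\Big)\|\Delta_Nw\|_\infty\\
&\le C(1+c_L\log L)\|\Delta_Nw\|_\infty.
\end{align*}
The dyadic sum of $1/\log L$ diverges, so $c_L\log L\le1$ for infinitely many $L$. Along these $L$, we have $gwg\to1$ in $\sB^0_{\infty,1}$. The mean $d$ of $gwg$ then tends to $1$, and we replace $g$ by $gd^{-1/2}$.
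\end{proof}

\section{Optimality of the Admissible Range}\label{appx:Range}

\begin{prop}
Let $(s,p)\in(0,\infty)\times[1,\infty]$ be a pair that is not admissible. There is a unitary operator $U\in\mathcal C^{r,q}(A)$ with $\mu^A(U)=\T$ for which no linear map $\cF$ with $\cF U=\zeta\cF$ satisfies \eqref{eq:NF} with $\eta=1$.
\end{prop}

\begin{proof}
Here $s\ge1$. If such a map existed, \eqref{eq:Embedding} and \eqref{eq:Product} would give
\begin{align}\label{eq:Module}
\|u(U)f\|_{s,p}\le C\|u\|_{\sB^s_{2,p}}\|f\|_{s,p}
\end{align}
for all scalar polynomials $u$. We contradict this with operators of the form \eqref{eq:Model}.

Suppose that $s>r$, or that $s=r$ and $p<q$. In $\ell^2(\mathbb Z)$, choose $v\in\cH_{r,q}\setminus\cH_{s,p}$, orthogonal to $e_0$ and small in $\cH_{r,q}$. Put $V=\scp{e_0}{\cdot}v+\scp v{\cdot}e_0$. Then
\[
Ue_0=S\Big(\cos(\|v\|)\,e_0-\I\frac{\sin\|v\|}{\|v\|}v\Big)\notin\cH_{s,p}.
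\]

It remains to treat $s=r=q=1<p$. The example is suggested by Peller's description of trace class Hankel operators \cite[Chapter~6]{peller}. Let
\[
u_k(\zeta)=\sum_{j=1}^k4^{-j}\zeta^{4^j},\qquad\text{so that}\qquad\|u_k\|_{\sB^1_{2,p}}\le Ck^{1/p}.
\]
Define a partial isometry by $Xe_l=e_{l-4^j}$ for $4^{j-1}\le l<2\cdot4^{j-1}$ and $1\le j\le k$, and by $Xe_l=0$ for all other $l$. For $\lambda>0$ and large $L$, put
\[
V=\lambda L^{-1}(S^LX+X^*S^{-L}).
\]
Then $V=P_LVP_L$ and $L\|V\|\le2\lambda$. For fixed $n\ge1$ and $L\to\infty$,
\[
U^n=S^n-\I\sum_{l=0}^{n-1}S^{n-l}VS^l+O(L^{-2}).
\]
It follows that $L\scp{e_L}{U^{4^j}e_0}\to-\I\lambda4^{j-1}$ for $1\le j\le k$. For large $L$, therefore,
\[
\|u_k(U)e_0\|_{1,p}\ge\frac L2|\scp{e_L}{u_k(U)e_0}|\ge\frac{\lambda k}{16}.
\]
For $i\ge1$, take $\lambda_i=2^{-i-4}$, choose $k_i$ with $\lambda_ik_i^{1-1/p}\to\infty$, and then choose $L_i$ sufficiently large. The direct sum of these examples has the form \eqref{eq:Model}, with $\sum_LL\|V_L\|\le1/8$. It violates \eqref{eq:Module}.
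\end{proof}

\end{document}
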